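\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{{\bf V}}
\DeclareMathOperator{\Vex}{Vex}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\def\QED{\hfill $\Box$\medskip}
\def\Proof{\noindent{\bf Proof: }}
\def\ep{\epsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Games in continuous time with arbitrary information on both sides.}
\author{Claude}
\date{Autonomous unpublished manuscript}
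\maketitle

\noindent Abstract: We study zero-sum games in continuous time in which each player observes the controls and an arbitrary private filtration. In particular both players may have continuous types, with any joint law. We prove that these games have a value, under Isaacs' condition or in relaxed controls, even when the players control the drift of a diffusion. The result fails if they control its volatility. For integral payoffs without dynamics, we show that the value is that of a game of measure-valued martingales and is the unique solution of a constrained Hamilton-Jacobi equation. This extends to all information structures a representation formula obtained by Cardaliaguet and Rainer \cite{CR} for one informed player. It also gives the Mertens-Zamir theorem for arbitrary type spaces, with the optimal rate.

\vspace{3mm}

\noindent{\bf A.M.S. classification:} 91A05, 91A23, 91A20, 60G57

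\section{Introduction.}

This paper deals with two-player zero-sum games in continuous time in which both players hold private information of an arbitrary nature. A state $\omega$ is drawn according to a known probability $m$. By time $t$, Player $i$ has learnt a $\sigma$-field $\F^i_t$ and has seen the past controls. The payoff depends on $\omega$; Player 1 minimizes it and Player 2 maximizes it. The basic example is a pair of types $\omega=(x,y)$, where $x$ is told to Player 1 and $y$ to Player 2.

The subject goes back to the repeated games of Aumann and Maschler \cite{AM}. For finitely many types on both sides, Mertens and Zamir \cite{MZ} proved that the values converge and characterized the limit. In continuous time, the value was shown to exist by Cardaliaguet \cite{C1} for finitely many independent types (see \cite{CR1} for stochastic dynamics and \cite{BQRX} for games without Isaacs' condition), and by Oliu-Barton \cite{OB} for finitely many correlated types. A continuum of types on one side is treated in \cite{CR,CJQ,JQX}. For a continuum on both sides, the most general result we know is due to Jimenez \cite{J}, who assumes that the law of $(x,y)$ has a density with respect to a product measure. Information which arrives during the game has been studied in particular models, where one player is better informed than the other \cite{CRRV,G1,G2,GR2} or where the information is symmetric \cite{Wu}.

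When only Player 1 is informed and there are no dynamics, Cardaliaguet and Rainer proved, first for finitely many types \cite{CR2} and then for types in $\R^N$ \cite{CR}, that the value is
\begin{equation}\label{onesided}
\V(t_0,m)=\inf_M E\left[\int_{t_0}^TH(t,M_t)\,dt\right].
\end{equation}
Here $H$ is the value of the non-revealing game and $M$ ranges over the measure-valued martingales with mean $m$. They deduced a characterization of $\V$ by a Hamilton-Jacobi equation; see \cite{CKLS} for a later viscosity theory of such control problems. Gensbittel and Rainer \cite{GR1} obtained a two-sided counterpart of (\ref{onesided}), in the spirit of Laraki's splitting game \cite{L}, for finitely many independent types. The usual way to reach a continuum of types is to approximate the prior by finite ones. With information on both sides this is delicate: the value is not weakly continuous in the law of $(x,y)$, and the set of information structures is not totally bounded for the distance defined by the values \cite{GPR}.

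We remove all these restrictions on the information. Our first main result (Theorem \ref{value}) is that the value exists for any two filtrations, and is the limit of the values of the games with frequent actions. The payoff need only be measurable in $\omega$ and in time, and the players may control the drift of a diffusion with random coefficients. This includes games in which each player receives his own noisy observation of the state (Corollary \ref{partial}). Our second main result (Theorem \ref{repr}) extends (\ref{onesided}) to any two filtrations, the infimum being replaced by the value of a game in which both players split the martingale $M$. From it we derive a Hamilton-Jacobi characterization among all bounded functions (Theorem \ref{HJ}), and the Mertens-Zamir theorem for arbitrary type spaces, with an error $O(n^{-1/2})$ which does not depend on the information (Corollaries \ref{rate} and \ref{MZsystem}). In the last section we show that Theorem \ref{value} does not extend to controlled volatility.

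The proof of existence uses neither duality nor partial differential equations. Each player secretly runs an optimal strategy of a discrete game, and steers the true play so that it does as well as the simulated one. The steering rule is the extremal aiming of Krasovskii and Subbotin \cite{KS} (see also \cite{MO}), in a form close to the response-based version \cite{BS} of Blackwell's approachability \cite{Bl}. Our observation is that the simulated opponent is an admissible player of the discrete game, whatever the information. The proof of the representation formula relies on best replies and on the variation of martingales, as in \cite{AM,MZ}. Two questions are not treated here: the attainment of the optimum, proved in \cite{CR} for (\ref{onesided}), and controlled jump rates as in \cite{CRRV,G2}.

\section{Setting and preliminaries.}

Fix $T>0$ and a filtered probability space $(\Omega,\F,(\F_t),m)$. The information of Player $i$ is any subfiltration $(\F^i_t)$ of $(\F_t)$. He also owns a private random variable $\xi^i$, uniform on $[0,1]$, which he may turn into a sequence of independent uniform variables. We write $E$ for the expectation under which $\omega,\xi^1,\xi^2$ are independent.

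Let $U,V$ be compact metric spaces, and let $\C=C(U\times V)$ with the supremum norm $\|\cdot\|$. The state $Z_t\in\R^d$ and the payoff are given by
\[
dZ_t=f(t,Z_t,u_t,v_t)\,dt+\sigma(t,Z_t)\,dB_t,\qquad
J(u,v)=E\left[\int_0^T\ell(t,Z_t,u_t,v_t)\,dt+g(Z_T)\right].
\]
Here $Z_0$ is $\F_0$-measurable and $B$ is an $(\F_t)$-Brownian motion, which is not needed if $\sigma=0$. The coefficients $f,\sigma,\ell,g$ also depend on $\omega$. They are jointly measurable, bounded, continuous in $(u,v)$ and $\Lambda$-Lipschitz in $z$, and $f,\sigma$ are progressively measurable.

The controls take their values in $\bar U$ and $\bar V$, where either $(\bar U,\bar V)=(U,V)$ (ordinary controls) or $(\bar U,\bar V)=(\Delta(U),\Delta(V))$ (relaxed controls). In the second case points are identified with Dirac masses and the elements of $\C$ are extended bilinearly. Let $K_t\subset\C$ be the closed convex cone generated by the functions $\ell(\omega,t,z,\cdot,\cdot)$ and $\pm f_i(\omega,t,z,\cdot,\cdot)$, for all $\omega$, $z$ and $i\le d$. Our standing assumption is Isaacs' condition:
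\begin{equation}\label{isaacs}
\min_{u\in\bar U}\max_{v\in\bar V}\phi(u,v)=\max_{v\in\bar V}\min_{u\in\bar U}\phi(u,v)\qquad\forall t\in[0,T],\ \forall\phi\in K_t.
\end{equation}
It is enough to check it on finite nonnegative combinations of the generators. For relaxed controls it always holds, by the minimax theorem. For ordinary controls without dynamics it is the condition of \cite{CR}. With dynamics it is the averaged condition which is customary when the state is unknown (see e.g.\ \cite{Wu}); it is stronger than the pointwise one used in \cite{C1,CR1} for a known state.

Controls on $[0,t]$ are identified when they agree a.e., and form a Polish space for convergence in measure.

\begin{Definition}
A strategy of Player 1 is a map $\alpha$ which associates a control $u$ with each $(\omega,\xi^1,v)$, in such a way that, for every $t$, $u|_{[0,t]}$ is a measurable function of $(\omega,\xi^1,v|_{[0,t]})$ when $\Omega$ carries $\F^1_t$. It has a delay if there is a subdivision $(t_k)$ of $[0,T]$ such that $v|_{[0,t]}$ can be replaced by $v|_{[0,t_k]}$ for $t\in(t_k,t_{k+1}]$. We denote these two classes by $\A$ and $\A_d$. The classes $\B$ and $\B_d$ of Player 2 are defined in the same way.
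\end{Definition}

If one of $\alpha,\beta$ has a delay, induction along its subdivision shows that the system $u=\alpha(v)$, $v=\beta(u)$ has a unique solution. This solution is adapted to $\F_t\vee\sigma(\xi^1,\xi^2)$, so that its payoff $J(\alpha,\beta)$ is well defined. We set
\[
\V^+=\inf_{\alpha\in\A_d}\sup_{\beta\in\B}J(\alpha,\beta),\qquad
\V^-=\sup_{\beta\in\B_d}\inf_{\alpha\in\A}J(\alpha,\beta).
\]
Clearly $\V^-\le\V^+$. If equality holds, all intermediate classes of strategies, such as those of \cite{CR}, give the same value.

\medskip

We next define the discrete games. For each $n$, take a subdivision $0=t_0<\dots<t_N=T$, and write $I_k=[t_k,t_{k+1})$ and $h_k=t_{k+1}-t_k$, omitting the index $n$. Take also finite $\delta_n$-dense sets $U_n\subset U$ and $V_n\subset V$, with Borel nearest point maps $\pi_n$. We only assume that $\max_kh_k\to0$ and $\delta_n\to0$. In the game $\Gamma_n$, the players simultaneously choose at time $t_k$ actions $a_k\in U_n$ and $b_k\in V_n$, which they keep on $I_k$. The payoff is $J(a,b)$. Strategies are families of maps
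\[
a_k={\bf a}_k(\omega,\xi^1,b_{<k}),\qquad b_k={\bf b}_k(\omega,\xi^2,a_{<k}),
\]
which are measurable when $\Omega$ carries $\F^1_{t_k}$ and $\F^2_{t_k}$ respectively.

\begin{Lemma}\label{minimax}
The game $\Gamma_n$ has a value $\V_n$. Each Player $i$ has an optimal strategy in which, given $\omega$ and the past actions, he draws his action at stage $k$ with $\F^i_{t_k}$-measurable probabilities.
\end{Lemma}

\Proof We use the sequence form (cf.\ \cite{vS}). Given ${\bf a}$, let $r_k(a_{\le k},b_{<k})(\omega)$ be the Lebesgue measure of the set of $\xi^1$ such that ${\bf a}_j(\omega,\xi^1,b_{<j})=a_j$ for all $j\le k$. These finitely many functions satisfy
\[
0\le r_k(a_{\le k},b_{<k})\in L^2(\F^1_{t_k}),\qquad
\sum_{a_k}r_k(a_{\le k},b_{<k})=r_{k-1}(a_{<k},b_{<k-1}),\qquad r_{-1}=1.
\]
These constraints define a convex, closed and bounded set, which is therefore weakly compact. Each of its elements comes from a strategy: draw $a_k$ with probability $r_k/r_{k-1}$, and arbitrarily where $r_{k-1}=0$. Define $r'_k$ likewise for Player 2.

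Let $G_{ab}(\omega)$ be the realized cost of the deterministic sequences $(a,b)$. By pathwise uniqueness on the successive intervals $I_k$, it is also the realized cost of any pair of strategies on the event that the play is $(a,b)$. Hence the payoff is
\[
\sum_{a,b}\int_\Omega r_{N-1}\,r'_{N-1}\,G_{ab}\,dm .
\]
This function is bilinear and separately weakly continuous on a product of convex weakly compact sets. It has a saddle point by Sion's minimax theorem \cite{Si}.
\QED

Finally, let $\LL$ be the separable Banach space $L^1([0,T];\C)$. For $\phi\in\C$, let $[\phi]_n$ be the supremum of $|\phi(u,v)-\phi(u',v')|$ over $d(u,u')\le\delta_n$ and $d(v,v')\le\delta_n$. For $\phi\in\LL$ we set
\[
\osc_n(\phi)=\sum_k\frac1{h_k}\int_{I_k}\int_{I_k}\|\phi(t)-\phi(s)\|\,ds\,dt+\int_0^T[\phi(t)]_n\,dt.
\]
This seminorm is at most $4\|\phi\|_\LL$, and tends to $0$ when $\phi$ is continuous. By density, $\osc_n(\phi)\to0$ for every $\phi\in\LL$.

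\section{Existence of the value.}

\begin{Theorem}\label{value}
For any filtrations $(\F^1_t)$ and $(\F^2_t)$,
\[
\V^+=\V^-=\lim_{n\to\infty}\V_n .
\]
\end{Theorem}

The game $\Gamma_n$ is the same for ordinary and for relaxed controls. So $(\V_n)$ converges without any Isaacs condition, and its limit is the value in relaxed controls.

\medskip

\Proof We prove that $\V^+\le\liminf\V_n$. Exchanging the players and the sign of the payoff preserves (\ref{isaacs}) and gives $\V^-\ge\limsup\V_n$. Since $\V^-\le\V^+$, this is enough.

\medskip

\noindent 1) \underline{Test functions.} Let $\mathcal K$ be the set of bounded measurable maps $\phi:[0,T]\to\C$ such that $\phi(t)\in K_t$ for every $t$. Fix a sequence $(\phi_j)$ in $\mathcal K$ which is dense in $\mathcal K$ for $\|\cdot\|_\LL$, and numbers $c_j>0$ with $\sum_jc_j\sup_t\|\phi_j(t)\|\le1$. The map
\[
\Phi(t,u,v)=\big(c_j\phi_j(t,u,v)\big)_{j\ge1}
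\]
takes its values in the unit ball of the Hilbert space of square summable sequences. We denote by $y^+$ the coordinatewise positive part of a sequence $y$.

By dominated convergence, $\eta_n:=\sum_jc_j\osc_n(\phi_j)\to0$. For each $k$, choose $s_k\in I_k$ at which the function $s\mapsto\sum_jc_j\int_{I_k}\|\phi_j(t)-\phi_j(s)\|\,dt$ does not exceed its mean over $I_k$. For every $y$, the function $\langle y^+,\Phi(s_k,\cdot,\cdot)\rangle$ belongs to $K_{s_k}$, so it has a saddle point on $\bar U\times\bar V$. The saddle point correspondence has a closed graph and compact range, and we fix a Borel selection of it.

\medskip

\noindent 2) \underline{The strategy.} Let ${\bf a}$ be optimal in $\Gamma_n$. Player 1 turns $\xi^1$ into independent uniform variables $\xi,\theta_0,\theta_1,\dots$ He builds an auxiliary play $(a,b)$ of $\Gamma_n$, and records the gap
\[
Y_t=\int_0^t\big[\Phi(s,u_s,v_s)-\Phi(s,a_s,b_s)\big]\,ds .
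\]
At time $t_k$, let $(\bar u_k,\bar v_k)$ be the selected saddle point of $\langle Y_{t_k}^+,\Phi(s_k,\cdot,\cdot)\rangle$. Then
\begin{itemize}
\item in the true game, he plays $u=\bar u_k$ on $I_k$;
\item he sets $a_k={\bf a}_k(\omega,\xi,b_{<k})$;
\item he uses $\theta_k$ to draw a point $\tilde b_k\in V$ with law $\bar v_k$, and sets $b_k=\pi_n(\tilde b_k)$.
\end{itemize}
For ordinary controls, $\tilde b_k$ is simply $\bar v_k$. This defines a strategy $\alpha_n\in\A_d$. Choose $\beta_n\in\B$ with $J(\alpha_n,\beta_n)\ge\V^+-1/n$, and let $(u,v)$ and $(a,b)$ be the resulting true and auxiliary plays. We claim that
\begin{equation}\label{virtual}
J(a,b)\le\V_n .
\end{equation}
Indeed, run the above recursion with $v=\beta_n(\omega,\xi^2,u)$ and with an arbitrary sequence $(a_k)$ as input. By induction on $k$, the variables $u|_{[0,t_k]}$, $v|_{[0,t_k]}$ and $Y_{t_k}$ are measurable functions of $(\omega,\xi^2,\theta_{<k},a_{<k})$ when $\Omega$ carries $\F^2_{t_k}$. Therefore $b_k={\bf b}_k(\omega,(\xi^2,\theta),a_{<k})$ for a strategy ${\bf b}$ of Player 2 in $\Gamma_n$, whose random device $(\xi^2,\theta)$ is independent of $(\omega,\xi)$. The auxiliary play is the play of $({\bf a},{\bf b})$, and (\ref{virtual}) follows from the optimality of ${\bf a}$.

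\medskip

\noindent 3) \underline{Estimate of the gap.} Write $Y_{t_{k+1}}-Y_{t_k}=D_k+D_k'$, where
\[
D_k=\int_{I_k}\big[\Phi(s_k,\bar u_k,v_t)-\Phi(s_k,a_k,\tilde b_k)\big]\,dt .
\]
The error $D'_k$ comes from replacing first $b_k$ by $\tilde b_k$ and then $t$ by $s_k$. By the choice of $s_k$, $\sum_k|D'_k|\le2\eta_n$. The saddle point inequalities give, for all $t\in I_k$,
\[
\langle Y_{t_k}^+,\Phi(s_k,\bar u_k,v_t)\rangle\le\langle Y_{t_k}^+,\Phi(s_k,\bar u_k,\bar v_k)\rangle\le\langle Y_{t_k}^+,\Phi(s_k,a_k,\bar v_k)\rangle .
\]
Since $\theta_k$ is independent of $(Y_{t_k},a_k)$, it follows that $E\langle Y^+_{t_k},D_k\rangle\le0$. Now $|(y+y')^+|\le|y^++y'|$ for all $y,y'$, while $|Y_t|\le2T$ and $Y$ is $2$-Lipschitz in time. Hence
\[
E|Y^+_{t_{k+1}}|^2\le E|Y^+_{t_k}|^2+4T\,E|D'_k|+4h_k^2 .
\]
Summing, we get $E|Y_{t_k}^+|^2\le8T\eta_n+4T\max_jh_j$ for all $k$. Therefore
\begin{equation}\label{gap}
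\sup_{t\le T}E|Y_t^+|^2\to0\qquad\mbox{as }n\to\infty.
\end{equation}

\noindent 4) \underline{Comparison of the payoffs.} Let $Z$ and $\hat Z$ be the trajectories of $(u,v)$ and $(a,b)$. When $\psi$ is one of the functions $\ell$, $f_i$, $-f_i$, set
\[
R_t(\psi)=\int_0^t\big[\psi(s,\hat Z_s,u_s,v_s)-\psi(s,\hat Z_s,a_s,b_s)\big]\,ds .
\]
We claim that $R_t(\psi)^+\to0$ in probability, for each $t$.

For a continuous path $z$, the map $\psi_{\omega,z}:s\mapsto\psi(\omega,s,z_s,\cdot,\cdot)$ belongs to $\mathcal K$. Fix $\ep>0$. The coefficients being bounded, the laws of the processes $\hat Z$ are tight in $C([0,T];\R^d)$. So there are paths $z^1,\dots,z^p$, independent of $n$, such that $\hat Z$ is uniformly within $\ep$ of one of them with probability at least $1-\ep$. By density there is an integer $q$ such that, with probability at least $1-\ep$, each of $\psi_{\omega,z^1},\dots,\psi_{\omega,z^p}$ is within $\ep$ in $\LL$ of one of $\phi_1,\dots,\phi_q$. On the intersection of these two events, $\|\psi_{\omega,\hat Z}-\phi_j\|_\LL\le(1+\Lambda T)\ep$ for some $j\le q$, and thus
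\[
R_t(\psi)\le2(1+\Lambda T)\ep+|Y_t^+|/\min_{j\le q}c_j .
\]
The claim now follows from (\ref{gap}).

Since the variables $R_t(\psi)$ are uniformly bounded, $E[R_T(\ell)^+]\to0$ and $E|R_t(f)|^2\to0$ for each $t$. Moreover
\[
Z_t-\hat Z_t=R_t(f)+\int_0^t\big[f(s,Z_s,u_s,v_s)-f(s,\hat Z_s,u_s,v_s)\big]ds+\int_0^t\big[\sigma(s,Z_s)-\sigma(s,\hat Z_s)\big]dB_s .
\]
So the functions $e(t)=E|Z_t-\hat Z_t|^2$ are uniformly bounded and satisfy $e(t)\le3E|R_t(f)|^2+C\int_0^te(s)\,ds$, with $C$ independent of $n$. By Gronwall's lemma and dominated convergence, $e(t)\to0$ for each $t$. Consequently
\[
J(u,v)-J(a,b)\le E[R_T(\ell)^+]+\Lambda\int_0^T\sqrt{e(t)}\,dt+\Lambda\sqrt{e(T)}\longrightarrow0 .
\]
With (\ref{virtual}), this gives $\V^+-1/n\le J(u,v)\le\V_n+o(1)$.
\QED

The filtrations in Theorem \ref{value} do not depend on the controls, but a change of measure allows us to treat observations of the state. Suppose that $\ell$ is adapted and that $(B,O)$ is an $(\F_t)$-Brownian motion, where $O=(O^1,O^2)$. Let $\F^i_t$ be generated by an $\F_0$-measurable type and by $(O^i_s)_{s\le t}$. Let $\kappa(t,z)$ be bounded, measurable and uniformly Lipschitz in $z$, and set
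\[
\lambda_t=\int_0^t\kappa(s,Z_s)\cdot dO_s-\frac12\int_0^t|\kappa(s,Z_s)|^2ds .
\]
Under the probability with density $e^{\lambda_T}$, we have $dO_t=\kappa(t,Z_t)\,dt+dB'_t$, where $(B,B')$ is a Brownian motion. The game with partial observation, in its usual weak formulation, is the one whose payoff is computed under this probability.

\begin{Corollary}\label{partial}
The game with partial observation has a value.
\end{Corollary}

\Proof Its payoff is $E[\int_0^Te^{\lambda_t}\ell\,dt+e^{\lambda_T}g]$. Since $E[e^{2\lambda_t}]\le e^{T\|\kappa\|_\infty^2}$, replacing $e^{\lambda}$ by $e^\lambda\wedge r$ changes the payoff by $O(1/r)$, uniformly in the strategies. The truncated game, with state $(Z,\lambda)$, has bounded Lipschitz coefficients. It satisfies (\ref{isaacs}), because the drift of $\lambda$ does not depend on $(u,v)$ and $\ell$ is multiplied by a positive factor. We apply Theorem \ref{value} and let $r\to\infty$.
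\QED

\section{A formulation of the value function as a game of martingales.}

In this section and the next there are no dynamics, as in \cite{CR}: the payoff is
\[
E\left[\int_{t_0}^T\ell(\omega,t,u_t,v_t)\,dt\right].
\]
The prior $m$ ranges over the set $\Delta(\Omega)$ of all probability measures on $(\Omega,\F)$, and the subdivisions now start at $t_0$. We write $\V(t_0,m)$ for the value given by Theorem \ref{value}. For $\mu\in\Delta(\Omega)$ we set
\[
\ell(\mu,t)=\int_\Omega\ell(\omega,t,\cdot,\cdot)\,d\mu(\omega)\in K_t,\qquad H(t,\mu)=\val\ell(\mu,t),
\]
where $\val$ is the value in mixed actions on $U\times V$. By (\ref{isaacs}), this is also the value on $\bar U\times\bar V$. Recall that $\val$ is $1$-Lipschitz on $\C$.

An {\em $(i,t)$-signal} is a finite family $(\varphi_c)$ of nonnegative $\F^i_t$-measurable functions with sum $1$. It turns $\mu$ into the random measure equal to $\varphi_c\mu/\mu(\varphi_c)$ with probability $\mu(\varphi_c)$, which we call an {\em $(i,t)$-splitting} of $\mu$. Multiplying the signals, we see that finitely many successive splittings by Player $i$ at dates not exceeding $t$, each depending on the previous outcomes, form a single $(i,t)$-splitting. For a bounded function $F$ on $\Delta(\Omega)$, we define
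\[
\Vex_tF(\mu)=\inf_{(1,t)\text{-splittings }M\text{ of }\mu}E[F(M)],\qquad
\Cav_tF(\mu)=\sup_{(2,t)\text{-splittings }M\text{ of }\mu}E[F(M)].
\]
The expectations are finite sums, so $F$ need not be measurable. Both operators are monotone and idempotent. Moreover
\begin{equation}\label{cavvex}
\Cav_t\Vex_tF\le\Vex_t\Cav_tF .
\end{equation}
Indeed, let $\varphi$ and $\psi$ be signals of Players 1 and 2. The mean of $F$ after the product signal $(\varphi_c\psi_{c'})$ is at least the mean of $\Vex_tF$ after $\psi$, and at most the mean of $\Cav_tF$ after $\varphi$.

The {\em martingale game} is the following game with complete information. A strategy of Player $i$ consists of a finite set of dates in $[t_0,T)$ and of a rule. At each of these dates $t$, the rule either passes or selects an $(i,t)$-signal, as a function of the dates, signals and outcomes of the splittings made strictly before $t$. The current measure, initially $m$, is split by the selected signal, or by the product signal if both players act. A pair of strategies thus generates a right-continuous martingale $(M_t)$ in $\Delta(\Omega)$, with finitely many paths and with $M_{t_0-}=m$. The payoff is
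\[
E\left[\int_{t_0}^TH(t,M_t)\,dt\right].
\]
We denote by $W^+(t_0,m)$ and $W^-(t_0,m)$ the upper and lower values of this game.

With the $n$-th subdivision we also associate the functions
\[
H_k=\int_{I_k}H(t,\cdot)\,dt,\qquad F_N=0,\qquad F_k=\Cav_{t_k}\Vex_{t_k}(H_k+F_{k+1}),
\]
and we set $S_n^-=F_0(m)$. We define $S_n^+$ in the same way with $\Vex_{t_k}\Cav_{t_k}$. By (\ref{cavvex}), $S_n^-\le S_n^+$.

\begin{Theorem}\label{repr}
For any filtrations $(\F^1_t)$ and $(\F^2_t)$ and any $(t_0,m)\in[0,T)\times\Delta(\Omega)$,
\[
\V(t_0,m)=W^+(t_0,m)=W^-(t_0,m)=\lim_{n\to\infty}S_n^-=\lim_{n\to\infty}S_n^+ .
\]
\end{Theorem}

\begin{Remark}\rm
Take $\Omega$ Euclidean, $\F^1_t$ the Borel $\sigma$-field and $\F_t^2$ trivial. Player 2 cannot move $M$. By the Radon-Nikodym theorem, Player 1 can generate any piecewise constant martingale with mean $m$ and finitely many paths. The cost of a general martingale $P[\omega\in\cdot\,|\,\mathcal G_t]$ is a limit of the costs of such ones: replace $\mathcal G_t$ on $I_k$ by $\mathcal G_{t_{k+1}}$, and then these $\sigma$-fields by increasing finite subfields. We thus recover (\ref{onesided}), without the moment and Lipschitz assumptions of \cite{CR}.
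\end{Remark}

The proof rests on two lemmas. Let
\[
\rho_n=\sup E\left[\sum_k\int_{I_k}\|\ell(\mu_{k+1},t)-\ell(\mu_k,t)\|\,dt\right],
\]
the supremum being taken over all martingales $(\mu_k)_{0\le k\le N}$ in $\Delta(\Omega)$ with mean $m$, defined on finite probability spaces. If a martingale passes successively through $\mu_k$, $\mu'$ and $\mu_{k+1}$, Jensen's inequality gives
\begin{equation}\label{jensen}
E\|\ell(\mu',t)-\ell(\mu_k,t)\|\le E\|\ell(\mu_{k+1},t)-\ell(\mu_k,t)\| .
\end{equation}

\begin{Lemma}\label{variation}
We have $\rho_n\to0$. If $U$ and $V$ are finite and $\ell$ does not depend on time, then $\rho_n\le\|\ell\|_\infty\big(|U||V|\sum_kh_k^2\big)^{1/2}$.
\end{Lemma}

\Proof A martingale $(X_k)$ in a Euclidean space has orthogonal increments, so
\begin{equation}\label{CS}
E\sum_kh_k|X_{k+1}-X_k|\le\Big(\sum_kh_k^2\Big)^{1/2}\big(E|X_N|^2\big)^{1/2}.
\end{equation}
Taking $X_k=\ell(\mu_k)\in\R^{U\times V}$ proves the second assertion.

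In general, the map $\omega\mapsto\ell(\omega,\cdot)\in\LL$ is Bochner integrable. It is therefore within $\ep$, in $L^1(m;\LL)$, of a finite sum $\ell'=\sum_j{\bf 1}_{A_j}(\omega)\chi_j$, where $A_j\in\F$ and the $\chi_j\in\LL$ are bounded. Each $\mu_k$ has mean $m$, so replacing $\ell$ by $\ell'$ changes $\rho_n$ by at most $2\ep$. Applying (\ref{CS}) to $X_k=\mu_k(A_j)$, we get
\[
\rho_n\le2\ep+\sum_j\sup_t\|\chi_j(t)\|\,\Big(\sum_kh_k^2\Big)^{1/2}.
\]
It remains to let $n\to\infty$ and then $\ep\to0$.
\QED

\begin{Lemma}\label{rule}
Let $\ep>0$. One can associate with each $k<N$ and each $\mu\in\Delta(\Omega)$ a $(1,t_k)$-signal $\varphi^{k,\mu}$ with the following property. Consider a sequence of splittings
\[
m=\mu_0^-\to\mu_0\to\mu_1^-\to\mu_1\to\dots\to\mu_{N-1}\to\mu_N^-=:\mu_N
\]
in which, conditionally on the past, the step $\mu_k^-\to\mu_k$ is given by $\varphi^{k,\mu_k^-}$ and the step $\mu_k\to\mu_{k+1}^-$ is any $(2,t_{k+1})$-splitting. Then
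\[
E\sum_{k<N}H_k(\mu_k)\le S_n^-+\ep .
\]
\end{Lemma}

\Proof Choose $\varphi^{k,\mu}$ to be $\ep/N$-optimal for $\Vex_{t_k}(H_k+F_{k+1})(\mu)$. With $\mu_{-1}=m$, we have
\[
E[H_k(\mu_k)+F_{k+1}(\mu_k)]\le E[\Vex_{t_k}(H_k+F_{k+1})(\mu_k^-)]+\frac\ep N\le E[F_k(\mu_{k-1})]+\frac\ep N .
\]
We conclude by summing over $k$.
\QED

\noindent{\bf Proof of Theorem \ref{repr}:} Set $\zeta_n=\int_\Omega\osc_n(\ell(\omega,\cdot))\,dm(\omega)$. By dominated convergence, $\zeta_n\to0$.

\medskip

\noindent 1) \underline{$W^+\le S_n^-+\rho_n$.} At each date $t_k$, let Player 1 use the signal $\varphi^{k,\mu_k^-}$, where $\mu_k^-=M_{t_k-}$, and let $\mu_k$ be the result. If Player 2 also acts at $t_k$, we regard the product splitting as that of Player 1 followed by that of Player 2. The splittings of Player 2 at dates in $I_k$ then form a $(2,t_{k+1})$-splitting from $\mu_k$ to $\mu_{k+1}^-$, so that Lemma \ref{rule} applies. For $t\in I_k$, the martingale passes successively through $\mu_k$, $M_t$ and $\mu_{k+1}$. By (\ref{jensen}),
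\[
E\int_{t_0}^TH(t,M_t)\,dt\le E\sum_kH_k(\mu_k)+\rho_n\le S_n^-+\ep+\rho_n .
\]

\noindent 2) \underline{$\V_n\le S_n^-+\rho_n+\zeta_n$.} Fix an optimal strategy of Player 2 in $\Gamma_n$, as in Lemma \ref{minimax}. Given the past actions, the probabilities $(\psi_b(\omega))_{b\in V_n}$ of his action at stage $k$ form a $(2,t_k)$-signal. Starting from $\mu_0^-=m$, Player 1 replies at stage $k$ as follows.
\begin{itemize}
\item He privately draws an outcome $c_k$ with the probabilities $\varphi^{k,\mu_k^-}_c(\omega)$, and updates $\mu_k^-$ into $\mu_k$.
\item He draws $a_k$ from an optimal mixed action $x_k$ of the matrix game $A_k=\int_{I_k}\ell(\mu_k,t)\,dt$ on $U_n\times V_n$.
\item Having seen $b_k$, he updates $\mu_k$ into $\mu_{k+1}^-$ according to the outcome $(a_k,b_k)$ of the $(2,t_k)$-signal $(x_k(a)\psi_b)_{a,b}$.
\end{itemize}
By Bayes' rule, $\mu_k$ is the conditional law of $\omega$ given $(c_{\le k},a_{<k},b_{<k})$, and $\mu_{k+1}^-$ is its conditional law given $(c_{\le k},a_{\le k},b_{\le k})$. So Lemma \ref{rule} applies again. Moreover $a_k$ and $b_k$ are independent given $(c_{\le k},a_{<k},b_{<k})$. Let $\val_n$ denote the mixed value on $U_n\times V_n$. Using (\ref{jensen}), we obtain
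\[
\V_n\le E\sum_k\int_{I_k}\ell(\mu_{k+1}^-,t)(a_k,b_k)\,dt\le E\sum_kA_k(a_k,b_k)+\rho_n\le E\sum_k\val_nA_k+\rho_n .
\]
For $\phi\in\C$, $\val_n\phi$ is the mixed value of $\phi(\pi_n\cdot,\pi_n\cdot)$ on $U\times V$, so that $|\val_n\phi-\val\phi|\le[\phi]_n$. Hence
\[
\val_nA_k\le H_k(\mu_k)+\frac1{h_k}\int_{I_k}\int_{I_k}\|\ell(\mu_k,t)-\ell(\mu_k,s)\|\,ds\,dt+\int_{I_k}[\ell(\mu_k,t)]_n\,dt .
\]
The last two terms are at most the $\mu_k$-averages of the same expressions for $\ell(\omega,\cdot)$. Since $\mu_k$ has mean $m$, the sum over $k$ of their expectations is at most $\zeta_n$. Therefore $\V_n\le S_n^-+\ep+\rho_n+\zeta_n$, where $\ep$ is arbitrary.

\medskip

\noindent 3) \underline{Conclusion.} By symmetry, $W^-\ge S_n^+-\rho_n$ and $\V_n\ge S_n^+-\rho_n-\zeta_n$. As $S_n^-\le S_n^+$, we deduce that $|S_n^\pm-\V_n|\le\rho_n+\zeta_n$ and
\begin{equation}\label{sandwich}
\V_n-2\rho_n-\zeta_n\le W^-\le W^+\le\V_n+2\rho_n+\zeta_n .
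\end{equation}
We let $n\to\infty$, and use Lemma \ref{variation} and Theorem \ref{value}.
\QED

\begin{Corollary}\label{rate}
Suppose that $U=U_n$ and $V=V_n$ are finite and that $\ell$ does not depend on time. Then, for every prior, all filtrations and every subdivision,
\[
|\V_n-\V(t_0,m)|\le2\|\ell\|_\infty\Big(|U||V|\sum_kh_k^2\Big)^{1/2}.
\]
In particular, for arbitrary type spaces and an arbitrary prior, the value of the $n$-stage repeated game with average payoff converges to a limit $\V_\infty(m)$, with an error of at most $2\|\ell\|_\infty\sqrt{|U||V|/n}$.
\end{Corollary}

\Proof Here we can take $\delta_n=0$, so that $\zeta_n=0$. The bound follows from (\ref{sandwich}) and Lemma \ref{variation}. The repeated game is the case of constant filtrations, with $[t_0,T]=[0,1]$ and $h_k=1/n$.
\QED

The order $n^{-1/2}$ cannot be improved: Zamir \cite{Z} gave a game with two states and one informed player whose error is at least $c/\sqrt n$, with $c>0$.

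\section{Characterizations of the value function.}

We assume in this section that $\|\ell(\omega,t)-\ell(\omega,s)\|\le\varpi(|t-s|)$ for all $\omega$, for some modulus of continuity $\varpi$.

\subsection{The value as the unique solution of a Hamilton-Jacobi equation.}

For finitely many types, the value solves $\partial_tw+H=0$ under convexity and concavity constraints \cite{C2}. The following form of this equation needs no topology on $\Delta(\Omega)$. It is infinitesimal in time but, like the Mertens-Zamir system, not local in the measure.

\begin{Definition}
A bounded function $w$ on $[0,T]\times\Delta(\Omega)$ is a subsolution if $w(T,\cdot)\le0$ and, for $t<t+h\le T$,
\[
w(t,\cdot)=\Vex_tw(t,\cdot),\qquad w(t,\cdot)\le\Cav_{t+h}\big[hH(t,\cdot)+w(t+h,\cdot)\big]+o(h).
\]
It is a supersolution if $w(T,\cdot)\ge0$ and
\[
w(t,\cdot)=\Cav_tw(t,\cdot),\qquad w(t,\cdot)\ge\Vex_{t+h}\big[hH(t,\cdot)+w(t+h,\cdot)\big]-o(h).
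\]
The terms $o(h)$ are uniform in $t$ and in the measure. A solution is a function which is both a subsolution and a supersolution.
\end{Definition}

When Player 2 has no information, $\Cav_t$ is the identity. Subsolutions are then convex functions with $\partial_tw+H\ge0$, as in \cite[Proposition 4.1]{CR}.

\begin{Theorem}\label{HJ}
The function $\V$ is the largest subsolution and the smallest supersolution. In particular it is the unique solution.
\end{Theorem}

\Proof By symmetry, we only consider subsolutions.

\medskip

\noindent 1) \underline{$\V$ is a subsolution.} As a function of $m$, $S_n^+$ is a fixed point of $\Vex_{t_0}$. Splittings being finite, this property passes to pointwise limits. So Theorem \ref{repr} gives $\V(t,\cdot)=\Vex_t\V(t,\cdot)$. Using $S_n^-$, we also get $\V(t,\cdot)=\Cav_t\V(t,\cdot)$.

Let $s=t+h$. In the martingale game starting from $(t,m)$, let Player 2 play $\ep$-optimally. Let Player 1 pass before $s$ and then, after each of the finitely many possible histories, play $\ep$-optimally in the game starting from $(s,M_{s-})$. We obtain
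\[
\V(t,m)-2\ep\le E\left[\int_t^sH(r,M_r)\,dr+\V(s,M_{s-})\right].
\]
For $r\in[t,s)$, both $m\to M_r$ and $M_r\to M_{s-}$ are $(2,s)$-splittings. In particular $E[\V(s,M_{s-})]\le E[\V(s,M_r)]$. The right-hand side above is therefore at most
\[
\frac1h\int_t^sE\big[hH(t,M_r)+\V(s,M_r)\big]\,dr+h\varpi(h).
\]
Letting $\ep\to0$, we conclude that
\begin{equation}\label{dpp}
\V(t,\cdot)\le\Cav_{t+h}\big[hH(t,\cdot)+\V(t+h,\cdot)\big]+h\varpi(h).
\end{equation}

\noindent 2) \underline{Any subsolution $w$ satisfies $w\le\V$.} Fix $(t_0,m)$ with $t_0<T$, and take the uniform subdivision with step $h=(T-t_0)/n$. Build a sequence as in Lemma \ref{rule}, choosing each step $\mu_k\to\mu_{k+1}^-$ to be $h^2$-optimal in the subsolution inequality at $(t_k,\mu_k)$. Since $w(t_k,\cdot)=\Vex_{t_k}w(t_k,\cdot)$,
\[
E[w(t_k,\mu_k^-)]\le E[w(t_k,\mu_k)]\le E\big[hH(t_k,\mu_{k+1}^-)+w(t_{k+1},\mu_{k+1}^-)\big]+o(h).
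\]
We sum over $k$, and use $w(T,\cdot)\le0$, (\ref{jensen}) and Lemmas \ref{variation} and \ref{rule}:
\[
w(t_0,m)\le E\sum_kH_k(\mu_k)+\rho_n+T\varpi(h)+o(1)\le S_n^-+\ep+o(1).
\]
By Theorem \ref{repr}, $w(t_0,m)\le\V(t_0,m)$.
\QED

\subsection{The stationary case and the Mertens-Zamir system.}

Suppose now that neither $\ell$ nor the filtrations depend on time. A change of time scale gives $\V(t,m)=(T-t)\V_\infty(m)$ for some function $\V_\infty$. For finite action sets it is the limit found in Corollary \ref{rate}.

\begin{Corollary}\label{MZsystem}
For arbitrary type spaces, $\V_\infty$ is the unique bounded function $w$ on $\Delta(\Omega)$ such that
\[
w=\Cav\min(H,w)\qquad\mbox{and}\qquad w=\Vex\max(H,w).
\]
\end{Corollary}

\Proof Let $w$ be a bounded solution of this system. By idempotence, $w=\Vex w=\Cav w$. For $\lambda\in[0,1]$ we have $\min(H,w)\le\lambda H+(1-\lambda)w\le\max(H,w)$. Taking $\lambda=h/(T-t)$, we see that $(T-t)w$ is both a subsolution and a supersolution. So $w=\V_\infty$ by Theorem \ref{HJ}.

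Conversely, let $w=\V_\infty$. Then $\Cav\min(H,w)\le\Cav w=w$. Fix $\lambda\in(0,1)$ and set $F=\lambda H+(1-\lambda)w$. By (\ref{dpp}) with $\varpi=0$, we have $w\le\Cav F$. Since also $F\le\Cav F$,
\[
\Cav F-F\ge(w-F)^+=\lambda(w-H)^+ .
\]
Let $M$ be a splitting of $m$ by Player 2 such that $E[F(M)]\ge\Cav F(m)-\lambda^2$. As $E[\Cav F(M)]\le\Cav F(m)$, we get $E[(w-H)^+(M)]\le\lambda$. Moreover
\[
E[w(M)]\ge E[F(M)]-2\lambda\|\ell\|_\infty\ge w(m)-\lambda^2-2\lambda\|\ell\|_\infty .
\]
Since $\min(H,w)=w-(w-H)^+$, letting $\lambda\to0$ gives $\Cav\min(H,w)(m)\ge w(m)$. The second equation is symmetric.
\QED

\section{Two counterexamples with controlled volatility.}

With complete information one may also let $\sigma$ depend on the controls. With arbitrary filtrations this is impossible, even if $\sigma\sigma^*$ is constant.

\begin{Proposition}
There are games with $U=V=\{-1,1\}$, $f=0$, $\ell$ independent of $v$, and a volatility $\sigma(u,v)$ with $\sigma\sigma^*=1$, in which, respectively,
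\begin{itemize}
\item[(a)] $\sigma$ is the sum of a function of $u$ and a function of $v$, and $\V^-<\V^+$ for ordinary controls;
\item[(b)] the sequence $(\V_n)$ does not converge along the dyadic subdivisions.
\end{itemize}
\end{Proposition}

\Proof Let $T=2$, let $B$ be a Brownian motion in $\R^p$, and let $\sigma(u,v)$ be a unit vector. We set
\[
Z_t=\int_0^{t\wedge1}\sigma(u_s,v_s)\cdot dB_s,\qquad J(u,v)=-E\int_1^2u_t\tanh(Z_t)\,dt ,
\]
so that the state is frozen after time $1$. Player 2 has no information, and Player 1 has none before time $1$. At time $1$, Player 1 learns the variables $\int_0^1e\cdot dB$, for $e$ in a closed subspace $\mathcal E$ of $L^2([0,1];\R^p)$.

The controls on $[0,1]$ depend only on $(\xi^1,\xi^2)$. Let $q\in[0,1]$ be the squared norm of the orthogonal projection of $\sigma(u_\cdot,v_\cdot)$ on $\mathcal E$. Given $(\xi^1,\xi^2)$, we can write $Z_1=\sqrt q\,G+\sqrt{1-q}\,G'$, where $G$ and $G'$ are independent standard Gaussian variables. The second term is independent of $\F^1_1$, and Player 1 can compute the first by expanding it in an orthonormal basis of $\mathcal E$. His best choice on $[1,2]$ is thus the sign of the first term. The game reduces to a game on $[0,1]$ with payoff $-E[c(q)]$, where
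\[
c(q)=E\big[\sign(G)\tanh(\sqrt q\,G+\sqrt{1-q}\,G')\big].
\]
The function $c$ is continuous and $c(0)=0$. It is strictly increasing, because $Z_1$ is standard Gaussian and, given $Z_1=z$, $G$ is Gaussian with mean $\sqrt q\,z$ and variance $1-q$.

\medskip

(a) Take $p=2$, $\sigma=(u,v)/\sqrt2$ and $\mathcal E=\{(e,e):e\in L^2([0,1])\}$. Then $q$ is the Lebesgue measure of $\{s\le1:u_s=v_s\}$. The replies $v=-u$ and $u=v$ show that $\V^+=0$ and $\V^-=-c(1)$. The gap remains if the replying player must also use a delay. He then copies with a small lag, chosen successively on each interval of his opponent's subdivision, and the loss is arbitrarily small by continuity of translations in $L^1$.

\medskip

(b) Take $p=1$ and $\sigma=uv$. Let $\mathcal E$ be the closed span of the mean-zero Haar functions whose support has length $2^{-j}$ with $j$ even. Consider the game $\Gamma_n$ with step $2^{-n}$. By tossing a fair coin at each stage, either player can make the vector $\varepsilon$ of the $2^n$ values of $uv$ on $[0,1]$ uniformly distributed. So $\V_n=-E[c(q)]$ for this distribution.

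The Haar functions with $j\ge n$ are orthogonal to $uv$. Hence $q=2^{-n}\langle\varepsilon,\Pi\varepsilon\rangle$, where $\Pi$ is an orthogonal projection of $\R^{2^n}$ with rank $r_n=\sum_{j<n,\ j\text{ even}}2^j$. Thus $q$ has mean $2^{-n}r_n$ and variance $2^{1-2n}\sum_{i\ne i'}\Pi_{ii'}^2\le2^{1-n}$. The mean tends to $1/3$ along even $n$ and to $2/3$ along odd $n$. So $(\V_n)$ has the two distinct cluster points $-c(1/3)$ and $-c(2/3)$.
\QED

\end{document}
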